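# A short proof of the simplicity theorem for locally convex higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Sims proved that the $C^*$-algebra of a row-finite locally convex $k$-graph is simple if and only if the graph is cofinal and has no local periodicity. We prove this from the Cuntz–Krieger relations and textbook facts about $C^*$-algebras. Applying the gauge expectation to a whole ideal, rather than to one of its elements, removes the norm estimate on which the usual direct proofs depend.

## 1. Introduction

Throughout, $\Lambda$ is a nonempty row-finite locally convex $k$-graph, possibly with sources, and $A=C^*(\Lambda)$. Ideals are closed and two-sided. Definitions are recalled in Section 2.

**Theorem** (Robertson–Sims [RS2]). *$A$ is simple if and only if $\Lambda$ is cofinal and has no local periodicity.*

Vertex projections are nonzero, so the theorem is immediate from the following two statements, which we prove in Section 4.

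**Proposition A.** *$\Lambda$ has no local periodicity if and only if every nonzero ideal of $A$ contains a vertex projection.*

**Proposition B.** *$\Lambda$ is cofinal if and only if no proper ideal of $A$ contains a vertex projection.*

### Known proofs

For graphs without sources, sufficiency is due to Kumjian and Pask [KP], and the full criterion to Robertson and Sims [RS1]. I know three routes to the general theorem.

1. **Removing sources.** The proof in [RS2] reduces to [RS1] through Farthing's construction [F], a Morita equivalence, and a comparison of two path spaces.
2. **Groupoids.** One can apply the simplicity criterion of Brown, Clark, Farthing and Sims [BCFS]. This also requires a groupoid model [FMY], its amenability, and a translation of the hypotheses.
3. **Direct arguments.** Lewin and Sims [LS] and Shotwell [S] treat all finitely aligned graphs, building on [RSY2]. The shortest direct proof I know, by Hazlewood, Raeburn, Sims and Webster [HRSW], assumes there are no sources.

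The direct arguments rest on a Cuntz–Krieger uniqueness theorem. As in [RSY1] for locally convex graphs, its main step is the estimate
$$\|q(E(a))\|\le \|q(a)\|. \tag{$*$}$$
Here $E$ is the gauge expectation and $q$ is a representation that kills no vertex projection. To prove $(*)$, one approximates $a$ by a finite sum and finds a matrix block on which the degree-zero part attains its norm. One then builds a projection whose compression kills the other terms while remaining isometric on that block.

### What is new

The statements are known. The contribution is a proof in which $(*)$ is not needed.

If $I$ is a nonzero ideal, then $\overline{E(I)}$ is a nonzero ideal of the fixed-point algebra, so it contains a projection $s_\mu s_\mu^*$. Up to a small error, this projection differs from an element of $I$ by finitely many terms of nonzero degree. Lengthening the single path $\mu$ removes those terms one at a time.

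We keep two easy ingredients that the direct proofs also need: faithfulness of $E$, and matrix units in the fixed-point algebra. The norm-attaining block, the compressing projection built for it, and the proof of isometry all disappear. We invoke no uniqueness theorem, aperiodic infinite path, groupoid or Morita equivalence, and sources require no separate argument.

The material of Section 2 is standard [RSY1], and is proved here so that no work is hidden. Lemma 2 is a form of the finite-path aperiodicity condition of [LS], and its forward direction adapts an argument of [RS1, RS2]. Compression by long words goes back to Cuntz [C]. Lemma 4 is Bratteli's argument for ideals of AF algebras [B]. Passing from $I$ to $E(I)$ is familiar for crossed products and graded rings, though I have not seen it used to eliminate $(*)$ here. Attributions and comparisons are from memory, without a literature search.

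## 2. Definitions and elementary facts

### Paths

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We then say that $\lambda$ *extends* $\mu$. Write $\Lambda^n=d^{-1}(n)$, and let $r,s:\Lambda\to\Lambda^0$ be the range and source maps. For a set $F$ of paths, $vF$ and $Fv$ denote its elements with range $v$ and source $v$ respectively. *Row-finite* means that each $v\Lambda^n$ is finite.

Call a vertex $v$ an *$i$-source* if $v\Lambda^{e_i}=\emptyset$. *Local convexity* says that if $\lambda\in\Lambda^{e_j}$, $j\ne i$, and $s(\lambda)$ is an $i$-source, then so is $r(\lambda)$. By factoring into edges, the same holds for every $\lambda$ with $d(\lambda)_i=0$. Put $\mathbf 1=(1,\dots,1)$ and
$$\Lambda^{\le n}=\{\lambda: d(\lambda)\le n,\text{ and } s(\lambda)\text{ is an $i$-source whenever }d(\lambda)_i<n_i\}.$$

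A possibly infinite path $x$ of degree $d(x)\in(\mathbb N\cup\{\infty\})^k$ is a family $x(p,q)\in\Lambda^{q-p}$, indexed by $p\le q\le d(x)$ with $p,q\in\mathbb N^k$, such that $x(p,q)x(q,t)=x(p,t)$. Write $x(p)=x(p,p)$ and $r(x)=x(0)$. The paths $x(0,p)$ are the *initial segments* of $x$. For $n\le d(x)$, the shift $\sigma^n x$ has degree $d(x)-n$ and is given by $(\sigma^nx)(p,q)=x(n+p,n+q)$. Unique factorisation defines concatenations $\lambda x$ and $\lambda_1\lambda_2\cdots$, under which degrees add.

We call $x$ a *boundary path* if $x(p)$ is an $i$-source whenever $p\le d(x)$ and $p_i=d(x)_i$. Let $X$ be the set of boundary paths. Each $x\in X$ is determined by its truncations
$$x|_n:=x(0,n\wedge d(x)),\qquad n\in\mathbb N^k.$$

The graph is *cofinal* if for all $v\in\Lambda^0$ and $x\in X$ there is $n\le d(x)$ with $v\Lambda x(n)\neq\emptyset$. It has *local periodicity* if there are $v\in\Lambda^0$ and $m\ne n$ in $\mathbb N^k$ such that every $x\in vX$ satisfies
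$$m-(m\wedge d(x))=n-(n\wedge d(x))\quad\text{and}\quad \sigma^{m\wedge d(x)}x=\sigma^{n\wedge d(x)}x. \tag{P}$$

**Lemma 1.**

(a) *$X$ is closed under shifts and under $x\mapsto\lambda x$. It contains every infinite concatenation of elements of $\Lambda^{\le\mathbf 1}$, and each $vX$ is nonempty.*

(b) *For $x\in X$, the path $x|_n$ is the unique initial segment of $x$ in $\Lambda^{\le n}$.*

*Proof.* (a) The claim about shifts is clear. Let $z$ be one of the concatenations, and suppose $p\le d(z)$ and $p_i=d(z)_i$. By local convexity it suffices to find an $i$-source $z(q)$ with $p\le q\le d(z)$. For $z=\lambda x$, take $q=p\vee d(\lambda)$. For $z=\lambda_1\lambda_2\cdots$, take $q=d(\lambda_1\cdots\lambda_j)$, with $j$ so large that $q\ge p$ and $d(\lambda_j)_i=0$.

Each $v\Lambda^{\le\mathbf 1}$ is nonempty: take a path in $v\Lambda$ whose degree is maximal subject to being at most $\mathbf 1$. Concatenating such paths gives an element of $vX$.

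(b) The boundary condition gives $x|_n\in\Lambda^{\le n}$. If $x(0,p)\in\Lambda^{\le n}$, then $p\le n\wedge d(x)$. Strict inequality in coordinate $i$ would make $x(p)$ both an $i$-source and the range of the edge $x(p,p+e_i)$. ∎

### The algebra

$A$ is the universal $C^*$-algebra generated by partial isometries $s_\lambda$, $\lambda\in\Lambda$, such that the *vertex projections* $s_v$ are mutually orthogonal projections and
$$s_\lambda s_\mu=s_{\lambda\mu}\ \text{ if } s(\lambda)=r(\mu),\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^{\le n}}s_\lambda s_\lambda^*\ \text{ for all } v,n.$$
Call the last relation (CK). Projections whose sum is a projection are mutually orthogonal, so
$$s_\mu^*s_\nu=0\qquad\text{for distinct }\mu,\nu\in\Lambda^{\le n}. \tag{1}$$

A *monomial* is an element $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$. For $n\ge d(\mu)$, (CK) gives
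$$s_\mu s_\nu^*=\sum_{\alpha\in s(\mu)\Lambda^{\le n-d(\mu)}}s_{\mu\alpha}s_{\nu\alpha}^*,\qquad\text{where each }\mu\alpha\in\Lambda^{\le n}. \tag{2}$$
Given any $\nu$ and $\kappa$, expand $s_\nu=\sum s_{\nu\alpha}s_\alpha^*$ and $s_\kappa=\sum s_{\kappa\beta}s_\beta^*$ in this way, with $n=d(\nu)\vee d(\kappa)$. By (1),
$$s_\nu^*s_\kappa\ \text{ is a finite sum of terms } s_\alpha s_\beta^*\text{ with }\nu\alpha=\kappa\beta. \tag{3}$$
Hence the monomials span a dense $*$-subalgebra of $A$.

On $\ell^2(X)$, put $\pi(s_\lambda)\delta_x=\delta_{\lambda x}$ if $r(x)=s(\lambda)$, and $0$ otherwise. These operators satisfy (CK) by Lemma 1(b), and the other relations are immediate. So $\pi$ is a representation of $A$. By Lemma 1(a), $\pi(s_\lambda)\ne0$ for every $\lambda$.

The universal property gives the gauge action $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$ of $\mathbb T^k$. Let $B$ be its fixed-point algebra, and put $E(a)=\int_{\mathbb T^k}\gamma_z(a)\,dz$. As for any continuous action of a compact group, $E$ is a contractive $B$-bimodule map onto $B$, and $E(a^*a)\ne0$ when $a\ne0$.

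Let $B_0$ be the span of the monomials with $d(\mu)=d(\nu)$, and $N$ the span of those with $d(\mu)\ne d(\nu)$. Then $E$ fixes $B_0$ and kills $N$. Since $B_0+N$ is dense in $A$,
$$B=\overline{B_0},\qquad E(a)-a\in\overline N\quad\text{for all }a\in A. \tag{4}$$

## 3. Three lemmas

The first lemma says that local periodicity occurs exactly when two paths of different degrees act identically on $X$.

**Lemma 2.** *$\Lambda$ has local periodicity if and only if there are paths $\alpha,\beta$ with the same source and different degrees such that $\alpha y=\beta y$ for all $y\in s(\alpha)X$.*

*Proof.* Suppose (P) holds on $vX$, with $m\neq n$. Pick $x\in vX$ and write
$$\lambda:=x|_{m\vee n}=(x|_m)\alpha=(x|_n)\beta.$$
The first equation of (P) gives $d(\beta)-d(\alpha)=m-n\ne0$. Let $y\in s(\lambda)X$ and $z=\lambda y$. Lemma 1(b) gives $z|_m=x|_m$ and $z|_n=x|_n$. So the second equation of (P), applied to $z$, reads $\alpha y=\beta y$.

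Conversely, given $\alpha$ and $\beta$, put $m=d(\alpha)$ and $n=d(\beta)$, and let $y\in s(\alpha)X$. Since $m+d(y)=n+d(y)$, for each $i$ either $m_i=n_i$ or $d(y)_i=\infty$. This gives the first equation of (P) for $y$, which we rewrite as
$$m+(n\wedge d(y))=n+(m\wedge d(y)).$$
Shifting $\alpha y=\beta y$ by this common value gives the second. ∎

**Lemma 3.** *Suppose $\Lambda$ has no local periodicity. For each $b\in N$, every path $\kappa$ has an extension $\lambda$ with $s_\lambda^*bs_\lambda=0$.*

*Proof.* The equation $s_\lambda^*bs_\lambda=0$ persists when $\lambda$ is extended. We can therefore treat the terms of $b$ one at a time, and assume that $b=s_\mu s_\nu^*$ is a monomial with $d(\mu)\ne d(\nu)$.

If $s_\nu^*s_\kappa=0$, take $\lambda=\kappa$. Otherwise, by (3), some path $\nu\alpha$ extends $\kappa$. Lemma 2 gives $y\in s(\alpha)X$ with $\mu\alpha y\ne\nu\alpha y$. Choose $n$ with
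$$(\mu\alpha y)|_n\ne(\nu\alpha y)|_n,$$
and put $\rho=\alpha\,(y|_n)$. Then $\mu\rho$ and $\nu\rho$ respectively extend these two distinct elements of $\Lambda^{\le n}$. The path $\lambda=\nu\rho$ extends $\kappa$, and (1) gives
$$s_\lambda^*bs_\lambda=s_{\nu\rho}^*s_{\mu\rho}=0.\qquad ∎$$

**Lemma 4.** *Every nonzero ideal of $B$ contains $s_\mu s_\mu^*$ for some $\mu\in\Lambda$.*

*Proof.* Let $J$ be an ideal of $B$ containing no such projection, and let $b\in B_0$. By (2), for large $n$ there is a finite set $F\subset\Lambda^{\le n}$ such that $b$ lies in
$$\operatorname{span}\{s_\mu s_\nu^*:\mu,\nu\in F,\ d(\mu)=d(\nu),\ s(\mu)=s(\nu)\}.$$
By (1), these monomials are matrix units for a finite direct sum of full matrix algebras. No diagonal unit lies in $J$, so the quotient map $B\to B/J$ is injective, hence isometric, on this algebra. Thus $\|b+J\|=\|b\|$ for all $b\in B_0$. Since $B_0$ is dense in $B$, we get $J=0$. ∎

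## 4. Proof of the theorem

**Proof of Proposition A.** Suppose $\Lambda$ has no local periodicity, and let $I$ be a nonzero ideal of $A$. Since $E$ is a faithful $B$-bimodule map, $\overline{E(I)}$ is a nonzero ideal of $B$. By Lemma 4 and (4), there is a path $\mu$ with
$$s_\mu s_\mu^*\in\overline{E(I)}\subset\overline{I+N}.$$
Choose $a\in I$ and $b\in N$ with $\|s_\mu s_\mu^*-a-b\|<1$. By Lemma 3, some extension $\lambda$ of $\mu$ satisfies $s_\lambda^*bs_\lambda=0$. Then
$$\|s_{s(\lambda)}-s_\lambda^*as_\lambda\|=\|s_\lambda^*(s_\mu s_\mu^*-a-b)s_\lambda\|<1.$$
The image of $s_{s(\lambda)}$ in $A/I$ is therefore a projection of norm less than $1$. Hence $s_{s(\lambda)}\in I$.

Conversely, suppose $\Lambda$ has local periodicity, and take $\alpha,\beta$ as in Lemma 2. Then $\pi(s_\alpha)=\pi(s_\beta)$. But $s_\alpha\ne s_\beta$, because they are nonzero and $\gamma$ scales them by different characters. So $\ker\pi$ is a nonzero ideal containing no vertex projection. ∎

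**Proof of Proposition B.** Suppose $\Lambda$ is cofinal. Let $I$ be a proper ideal and put $H=\{v:s_v\in I\}$. Since $s_\lambda=s_\lambda s_{s(\lambda)}$ and $I$ is proper, some vertex lies outside $H$. For any $w\notin H$, (CK) gives $\lambda\in w\Lambda^{\le\mathbf 1}$ with $s(\lambda)\notin H$. Iterating and using Lemma 1(a), we obtain
$$x=\lambda_1\lambda_2\cdots\in X\quad\text{with } s(\lambda_j)\notin H\text{ for all }j.$$
Since $s_{s(\lambda)}=s_\lambda^*s_{r(\lambda)}s_\lambda$, every path with range in $H$ has source in $H$. If $H$ were nonempty, cofinality would thus give $x(n)\in H$ for some $n$. Then $s(\lambda_j)\in H$ as soon as $d(\lambda_1\cdots\lambda_j)\ge n$, a contradiction. So $H=\emptyset$.

Conversely, suppose no proper ideal contains a vertex projection. Fix $v\in\Lambda^0$ and $x\in X$. Then $\overline{\operatorname{span}}\,As_vA=A$, and $\pi(A)\delta_x\ne\{0\}$. Hence $\pi(s_vs_\mu s_\nu^*)\delta_x\ne0$ for some monomial $s_\mu s_\nu^*$. This forces $r(\mu)=v$ and $\nu=x(0,d(\nu))$, so $\mu\in v\Lambda x(d(\nu))$. Thus $\Lambda$ is cofinal. ∎

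**Proof of the Theorem.** If $\Lambda$ is cofinal and has no local periodicity, then every nonzero ideal contains a vertex projection by Proposition A, and so equals $A$ by Proposition B.

If $A$ is simple, its only nonzero ideal contains every vertex projection, and its only proper ideal, $\{0\}$, contains none. By Propositions A and B, $\Lambda$ has no local periodicity and is cofinal. ∎

## References

These are cited for credit and comparison only. The proof does not depend on them.

- **[B]** O. Bratteli, *Inductive limits of finite dimensional C\*-algebras*, Trans. Amer. Math. Soc. 171 (1972).
- **[BCFS]** J. Brown, L. O. Clark, C. Farthing, A. Sims, *Simplicity of algebras associated to étale groupoids*, Semigroup Forum 88 (2014).
- **[C]** J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977).
- **[F]** C. Farthing, *Removing sources from higher-rank graphs*, J. Operator Theory 60 (2008).
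- **[FMY]** C. Farthing, P. Muhly, T. Yeend, *Higher-rank graph C\*-algebras: an inverse semigroup and groupoid approach*, Semigroup Forum 71 (2005).
- **[HRSW]** R. Hazlewood, I. Raeburn, A. Sims, S. Webster, *Remarks on some fundamental results about higher-rank graphs and their C\*-algebras*, Proc. Edinb. Math. Soc. 56 (2013).
- **[KP]** A. Kumjian, D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000).
- **[LS]** P. Lewin, A. Sims, *Aperiodicity and cofinality for finitely aligned higher-rank graphs*, Math. Proc. Cambridge Philos. Soc. 149 (2010).
- **[RS1]** D. Robertson, A. Sims, *Simplicity of C\*-algebras associated to higher-rank graphs*, Bull. Lond. Math. Soc. 39 (2007).
- **[RS2]** D. Robertson, A. Sims, *Simplicity of C\*-algebras associated to row-finite locally convex higher-rank graphs*, Israel J. Math. 172 (2009).
- **[RSY1]** I. Raeburn, A. Sims, T. Yeend, *Higher-rank graphs and their C\*-algebras*, Proc. Edinb. Math. Soc. 46 (2003).
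- **[RSY2]** I. Raeburn, A. Sims, T. Yeend, *The C\*-algebras of finitely aligned higher-rank graphs*, J. Funct. Anal. 213 (2004).
- **[S]** J. Shotwell, *Simplicity of finitely aligned k-graph C\*-algebras*, J. Operator Theory 67 (2012).
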